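\documentclass[reprint,aps,pre,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Searching Across Dimensions: When Teleportation Favors Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations on small growing simplicial complexes indicate that teleportation benefits a walker moving across dimensions more than one confined to the underlying graph. We prove that this holds at large size for every mixture of links, triangles and tetrahedra, and for every fixed density of long-range connections. We also prove that it fails in high dimension: under uniform teleportation the ratio of the two gains is below one from dimension twenty onwards, and tends to one half. The analysis rests on a sharp bound valid for all undirected graphs, on which PageRank search beats blind sampling by at most one step on average. Growing complexes with triangles escape this bound, and retain an optimal strategy that saves a finite fraction of the search time.
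\end{abstract}

\maketitle

\section{Introduction}
Random walks are a basic tool to probe the structure of networks \cite{masuda}. Occasional long-range jumps, as in PageRank \cite{page}, can shorten the search for a target, and an optimal balance between local and non-local moves may emerge \cite{dipatti}. The growing interest in many-body interactions \cite{battiston} has led to walks on hypergraphs \cite{carletti} and on the links of a simplicial complex \cite{schaub,martinez}.

Febbe, Fanelli and Carletti \cite{source} introduced a walk that hops between simplices of contiguous dimensions. They studied it numerically on complexes of a few tens of nodes, grown by preferential attachment \cite{growth,flavor}. Pure diffusion was found to be slower on the complex than on its skeleton, even after rescaling by size, and the gain due to teleportation was found to be larger. A subsequent work \cite{navigation} developed a series expansion of the search time. In its examples with uniform teleportation, the best strategy on the skeleton is to jump at every step, while on the complex it mixes the two moves. To our knowledge, none of these observations has been proved, and their fate at large size or in higher dimension is unknown. Exact resistance calculations exist for the skeletons of deterministic simplicial networks \cite{zhu}, but they do not cover the walk across dimensions.

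Here we address these questions analytically. We first determine the optimal search time on an arbitrary graph, up to one step. We then prove that the larger gain on the complex survives the large size limit over the whole parameter range of Ref.~\cite{source}, and that so does the mixed optimum of Ref.~\cite{navigation}. Finally, we show that the comparison between complex and skeleton is reversed in high dimension. We begin by fixing the setting.

\section{The model}
Let $\X$ be a connected $D$-simplicial complex with $N_k$ $k$-simplices, $N=\sum_kN_k$, and let $\G$ be its skeleton. The walk of Ref.~\cite{source} is the unbiased walk on the Hasse graph of $\X$, which joins each simplex to its faces of one dimension less. This graph has $N$ vertices and $\hat N/2=\sum_{k\ge1}(k+1)N_k$ edges. A node $u$ has the same degree $d_u$ in the Hasse graph and in $\G$.

On either support, with $\mathbf M$ the transition matrix of the unbiased walk, the search is ruled by
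\begin{equation}
\mathbf P=\alpha\mathbf M+\beta\mathbf Q,\qquad \beta=1-\alpha .
\end{equation}
Here $\mathbf Q$ is the row normalization of a symmetric matrix $\mathbf S$, whose entries on and above the diagonal are independent Bernoulli variables of mean $\delta\in(0,1]$. The case $\delta=1$ is PageRank. Let $T_{ij}$ be the mean first passage time, and $\langle T\rangle$ its average over ordered pairs of distinct nodes. We set $\tau^\X=\langle T\rangle^\X/N$ and $\tau^\G=\langle T\rangle^\G/N_0$. The gains and the structural gain of Ref.~\cite{source} are
\begin{equation}
g^a=\frac{\tau^a(1)}{\min_\alpha\tau^a(\alpha)}\quad(a=\X,\G),\qquad g_s=\frac{g^\X}{g^\G}.
\end{equation}

The complex grows from a seed $D$-simplex, with $D=3$ unless otherwise stated. Each new node $u$ has \emph{type} $k$ with probability $p_k$. It picks a $(k-1)$-simplex $F_u$ proportionally to its upper degree, and $F_u\cup\{u\}$ is added with all its faces. Equivalently, $u$ selects a uniform $k$-simplex and deletes a uniform node from it to obtain $F_u$. We call the nodes of $F_u$ the \emph{parents} of $u$, and the node that created the selected $k$-simplex its \emph{precursor}. Iterated precursors are \emph{ancestors}, and the seed counts as a common ancestor. Every parent is an ancestor.

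Limits are taken as $N_0\to\infty$ at fixed $D$, $p$ and $\delta$. We write whp for ``with probability tending to one'', and $o(1)$ for terms that vanish in probability. A bar denotes an average over nodes or over pairs of nodes.

We shall regard both supports as networks of unit resistors, with effective resistances $R_\X$ and $R_\G$. The commute time identity \cite{chandra} gives
\begin{equation}
\label{eq:commute}
\tau^\X(1)=\frac{\hat N}{2N}\,\bar R_\X,\qquad \tau^\G(1)=\frac{N_1}{N_0}\,\bar R_\G .
\end{equation}
Recall \cite{lyons} that $R$ is a metric, that $R(u,v)$ is the least energy of a unit flow from $u$ to $v$, and that
\begin{equation}
\label{eq:dirichlet}
R(u,v)=\max_g\big\{2[g(u)-g(v)]-\E(g)\big\},
\end{equation}
where $\E(g)$ sums the squared increments of $g$ over the edges. In particular, $R(u,v)\ge1/d_u+1/d_v$ for non-adjacent vertices.

\section{Noise on binary networks}
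\label{sec:binary}
\textbf{Result 1.} \emph{For $\delta=1$, on every connected simple graph and for every $\alpha\in[0,1]$,}
\begin{equation}
\label{eq:floor}
\langle T\rangle\ge N_0-1 .
\end{equation}
\emph{For fixed $\delta<1$, on any sequence of connected graphs of bounded mean degree, $\min_\alpha\tau^\G=1+o(1)$.}

For $\delta=1$ blind sampling gives $\langle T\rangle(0)=N_0$, so the optimum is determined up to one step. The complete graph attains \eqref{eq:floor} at $\alpha=1$, where the inequality reduces to a classical bound on the mean resistance.

Consider a connected graph with $n$ vertices, degrees $d_i$ and adjacency matrix $\mathbf A$, and let $\alpha<1$. The matrix $\mathbf K=\mathrm{diag}(d)-\alpha\mathbf A$ is positive definite, and $\bm\Gamma=\mathbf K^{-1}$ has non-negative entries. The function $\phi_j(i)=\Gamma_{ij}/\Gamma_{jj}$ equals $1$ at $j$ and obeys $\phi_j=\alpha\mathbf M\phi_j$ elsewhere. It is therefore the mean of $\alpha^\zeta$, where $\zeta$ is the time the pure walk takes from $i$ to $j$. Moreover
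\begin{equation}
\label{eq:sub}
(\mathbb I-\mathbf P)(1-\phi_j)=\beta\mathbf Q\phi_j\quad\text{away from }j .
\end{equation}
For $\delta=1$ the right hand side is constant. We recover the known formula for walks with restart \cite{restart},
\begin{equation}
\label{eq:T}
T_{ij}=\frac{1-\phi_j(i)}{\beta\bar\phi_j}=\frac{\Gamma_{jj}-\Gamma_{ij}}{\beta w_j},
\end{equation}
where $\bar\phi_j=\sum_i\phi_j(i)/n$ and $w_j=\sum_i\Gamma_{ij}/n$. Since $\mathbf K\bm1=\beta d$, the numbers $\pi_j=\beta d_jw_j$ sum to one, and (cf.\ \cite{henning})
\begin{equation}
\label{eq:wmax}
\beta w_j\le 1/(n\,d_{\min}).
\end{equation}

Let $\bar w=\sum_jw_j/n$ and $x_j=w_j/\bar w$. In the identity $\Gamma_{jj}=\max_f(2f_j-f^\top\mathbf Kf)$ we insert
\[
f=x_jw+\frac{1-x_j/n}{d_j}\Big(e_j-\frac{w}{n\bar w}\Big),
\]
with $e_j$ the $j$-th unit vector. Because $\mathbf Kw=\bm1/n$, the two terms are $\mathbf K$-orthogonal and $w^\top\mathbf Kw=\bar w$. The vector in parentheses has squared $\mathbf K$-norm $d_j-1/(n^2\bar w)\le d_j$. Hence $\Gamma_{jj}\ge x_jw_j+(1-x_j/n)^2/d_j$. The average $t_j=\sum_iT_{ij}/n$ thus satisfies
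\begin{equation}
\label{eq:tj}
t_j\ge\frac{x_j-1}{\beta}+y_j,\qquad y_j=\frac{(1-x_j/n)^2}{\pi_j}.
\end{equation}
The first term sums to zero over $j$, while the Cauchy--Schwarz inequality gives $\sum_jy_j\ge(n-1)^2$. As $\langle T\rangle=\sum_jt_j/(n-1)$, this proves \eqref{eq:floor}. The case $\alpha=1$ follows by continuity.

The case $\delta<1$ is treated in Appendix~\ref{app:delta}, where we also check that $\tau^a(0)=1+o(1)$ on both supports. Grown skeletons have bounded mean degree, so for every fixed $\delta$
\begin{equation}
\label{eq:reduce}
g_s\ge[1-o(1)]\,\frac{\tau^\X(1)}{\tau^\G(1)} .
\end{equation}

\section{Structural gain}
\label{sec:gain}
A node of type $1$, $2$ or $3$ adds respectively $1,2,3$ links, $2,4,8$ simplices and $2,7,19$ Hasse edges. The ratio of the two prefactors in Eq.~\eqref{eq:commute} therefore converges to
\begin{equation}
\rho(p)=\frac{2p_1+7p_2+19p_3}{(2p_1+4p_2+8p_3)(p_1+2p_2+3p_3)} .
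\end{equation}
Multiplying the numerator by $p_1+p_2+p_3=1$ and comparing coefficients, one finds $\rho\ge19/24$, and $\rho\ge7/8$ if $p_3=0$.

\textbf{Result 2.} \emph{For every $(p_1,p_2,p_3)$, whp $\bar R_\X\ge1.27\,\bar R_\G$. Consequently, for every $\delta\in(0,1]$,}
\begin{equation}
\label{eq:main}
g_s\ge1.27\,\rho(p)-o(1),\qquad 1.27\,\rho(p)>1.005 ,
\end{equation}
\emph{and the same lower bound holds for $\tau^\X(1)/\tau^\G(1)$.}

By Eqs.~\eqref{eq:commute} and \eqref{eq:reduce}, only the resistance inequality needs a proof. The idea is to lift the electric potential from $\G$ to $\X$, and to improve the lift near the two terminals.

Given $f$ on the nodes, let $\hat f(\sigma)$ be its mean over the simplex $\sigma$. If $\sigma$ has $m$ nodes, the Hasse edges to its faces carry the energy
\[
\frac{1}{m(m-1)^2}\sum_{\{a,b\}\subset\sigma}(f_a-f_b)^2 .
\]
For a node $u$ of type $k$, define $\E_u=\sum_{a\in F_u}(f_u-f_a)^2$ and $W_u=\sum_{\{a,b\}\subset F_u}(f_a-f_b)^2$, so that $W_u\le k\E_u$. For $k=1,2,3$, the Hasse edges created by $u$ carry respectively
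\begin{equation}
\label{eq:lift}
\frac{\E_u}{2},\quad \frac{7\E_u+W_u}{12}\le\frac34\E_u,\quad \frac{25\E_u+4W_u}{36}\le\frac{37}{36}\E_u .
\end{equation}

This already settles the case of dimension two. For a complex grown from a triangle, $g=\frac43\hat f$ in Eq.~\eqref{eq:dirichlet} gives $R_\X\ge\frac43R_\G$ for all pairs of nodes, whence $g_s\ge7/6-o(1)$. With tetrahedra the same argument yields only $36/37$, whereas we need more than $24/19$.

Nodes of type $1$ lie in no triangle and form dangling trees. A link of such a tree has resistance $1$ in $\G$ and $2$ in $\X$. We prune these trees, and move the terminals $u,v$ to the roots of their trees if needed. Let $f$ be the potential of a unit current between the terminals in the pruned skeleton. Its energy equals both the resistance and the potential drop. We split it as $\E_2+\E_3$, where $\E_3$ is carried by the \emph{core}, namely the subgraph on the seed and the nodes of type $3$.

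Take $g=s\hat f$ with $s=21/20$. Then $2s-\frac34s^2>1.27$, and we set
\begin{gather*}
\kappa=2s-\tfrac{37}{36}s^2=0.966875,\\
\Delta=1.27-\kappa=0.303125 .
\end{gather*}
Equations~\eqref{eq:dirichlet} and \eqref{eq:lift} bound the pruned resistance in $\X$ from below by $1.27\,\E_2+\kappa\E_3$. Thus, for all pairs,
\begin{equation}
\label{eq:crude}
R_\X-1.27R_\G\ge-\Delta\,\E_3 .
\end{equation}

Suppose now that neither of $u,v$ is an ancestor of the other. Let $j_u$ count the nodes of type $2$ or $3$ that have $u$ as a parent. The terminal $u$ improves \eqref{eq:crude} in one of three ways.

\begin{itemize}
\item If $u$ has type $1$, the current crosses its own link, which adds $2-1.27=0.73$.

\item If $u$ has type $3$ and $j_u\ge1$, we raise $g$ by $y$ on the node $u$ alone. The net outflow of $\hat f$ at $u$ is $1/2$, so the functional in Eq.~\eqref{eq:dirichlet} changes by $2y(1-s/2)-(3+j_u)y^2$. The best $y$ adds $c_1/(3+j_u)$, with $c_1=(19/40)^2$.

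\item If $u$ has type $k\ge2$ and $j_u=0$, we first replace $f_u$ by the mean of $f$ over $F_u$. This lowers both $f_u$ and $\E_k$ by $1/k$. Let $\chi$ equal $1$ on $u$, vanish on the simplices not containing $u$, and be harmonic elsewhere. The energy product of $\chi$ and $\hat f$ is linear in $f$, symmetric in the parents, and zero on constants. It is therefore proportional to the difference between $f_u$ and the mean over $F_u$, which now vanishes. Adding the best multiple of $\chi$ to $g$ then gains $R_k^*=1/\E(\chi)$. Since $\chi$ depends only on dimension, series and parallel reductions give
\begin{align*}
R_2^*&=\tfrac12+\big(2+\tfrac23\big)^{-1}=\tfrac78,\\
R_3^*&=\tfrac13+\big[3+(\tfrac16+\tfrac4{15})^{-1}\big]^{-1}=\tfrac{12}{23}.
\end{align*}
The net improvement is $R_2^*-1.27/2=0.24$ for $k=2$, and $R_3^*-\kappa/3$ for $k=3$.
\end{itemize}

The terminal $v$ is treated likewise, with opposite signs. No simplex contains both $u$ and $v$, so the two improvements add. Hence
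\begin{equation}
\label{eq:pair}
R_\X-1.27R_\G\ge\psi_u+\psi_v-\Delta\,\E_3,
\end{equation}
where the \emph{surplus} is
\begin{equation}
\label{eq:psi}
\psi_u=\begin{cases}
0.73&\text{type }1,\\
0.24\,\mathbf 1_{j_u=0}&\text{type }2,\\
c_1/(3+j_u)+c_2\mathbf 1_{j_u=0}&\text{type }3,
\end{cases}
\end{equation}
and $c_2=12/23-(\kappa+c_1)/3=0.12423\ldots$

It remains to control $\E_3$. Let $\mu_u$ be the law of the first core node visited by the walk on $\G$ started at $u$. Eliminating the other nodes adds conductances to the core, and turns the current sources into $\mu_u-\mu_v$. So $\E_3$ is at most the least energy of a flow from $\mu_u$ to $\mu_v$ within the bare core. Fix a seed node $o$. Convexity and the triangle inequality give
\begin{equation}
\E_3\le Y_u+Y_v,\qquad Y_u=\sum_a\mu_u(a)R_{\rm core}(a,o).
\end{equation}
If $p_3=0$ the core is the seed, whose resistances equal $1/2$, and we take $Y_u=1/4$ instead.

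Appendices~\ref{app:core} and \ref{app:surplus} show that whp
\begin{equation}
\label{eq:two}
\bar Y\le0.426,\qquad\bar\psi\ge0.1296 .
\end{equation}
Only $o(N_0^2)$ pairs are related by ancestry (Appendix~\ref{app:limit}), and for these we use \eqref{eq:crude}. Averaging over pairs,
\[
\bar R_\X-1.27\bar R_\G\ge2(0.1296-0.426\,\Delta)-o(1).
\]
Since $0.426\,\Delta<0.1292$, Result 2 follows.

\section{Optimal search strategies}
\label{sec:optimal}
The bound \eqref{eq:floor} has no analogue for the nodes of a complex.

\textbf{Result 3.} \emph{Let $\delta=1$ and $p_1<1$. There is $c(p)>0$ such that whp $\min_\alpha\tau^\X\le1-c(p)$, while $\tau^\X(0)=1$ and $\tau^\X(1)>1.005$.}

The optimum is thus a mixed strategy, and it saves a finite fraction of the time required by either pure one. The value at $\alpha=1$ follows from Results 1 and 2.

To bound the minimum, let $d_e^\uparrow$ be the number of triangles on the link $e$, and set $\omega_j=\sum_{e\ni j}1/(d_e^\uparrow+2)$. Keeping only $j$ and its links in $\bar\phi_j$, Eq.~\eqref{eq:T} gives
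\begin{equation}
\label{eq:omega}
T_{ij}\le\frac{N}{(1-\alpha)(1+\alpha\omega_j)} .
\end{equation}
Consider the sum $\sum_j\omega_j=\sum_e2/(d_e^\uparrow+2)$. A node of type $1$ raises it by $1$. A node of type $2$ attaches to a link with $d_e^\uparrow\ge1$, and raises it by at least $\frac43-\frac16=\frac76$. A node of type $3$ attaches to three links with $d_e^\uparrow\ge2$, and raises it by at least $\frac32-\frac3{10}=\frac65$. Therefore $\bar\omega\ge1+b-o(1)$, with $b=p_2/6+p_3/5>0$.

We must exclude that this excess is confined to a few hubs. Set $\omega_j$ to zero on the first $\varepsilon N_0$ nodes, which keeps \eqref{eq:omega} valid. Since $\omega_j\le d_j/2$, Appendix~\ref{app:limit} shows that, for small enough $\varepsilon$, whp the modified values have mean at least $1+b/2$ and mean square at most a constant $C$. Using $1/(1+x)\le1-x+x^2$,
\[
\tau^\X(\alpha)\le1-\frac{\alpha(b/2-C\alpha)}{1-\alpha}.
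\]
Any fixed $\alpha\in(0,1)$ smaller than $b/(2C)$ proves Result 3.

\section{Reversal in high dimension}
\label{sec:reversal}
We now let $p_D=1$, with $D\ge3$ arbitrary. With $H_m=\sum_{i\le m}1/i$, define
\begin{align*}
\eta_D&=\sum_{m\ge1}\frac{D}{m(m+1)(m+D-1)}\\
&=\frac{D}{D-2}\Big(1-\frac{H_{D-1}}{D-1}\Big),\\
z_D&=\frac{2H_{D-1}}{(D+1)(D-1)^2},\\
U_D&=(D+2)\Big[\frac1D+\frac5{D(D-1)}+4z_D\Big].
\end{align*}

\textbf{Result 4.} \emph{For $p_D=1$ and $\delta=1$,}
\begin{equation}
\label{eq:rev}
\frac{\eta_D}{2+2Dz_D}-o(1)\le g_s\le\frac{U_D}{2\eta_D^2}+o(1).
\end{equation}
\emph{Both bounds tend to $1/2$ as $D\to\infty$, and whp $g_s<0.91$ for every $D\ge20$.}

Two properties of the growth process are needed. First, the node average of $D/d_u$ is at least $\eta_D-o(1)$ (Appendix~\ref{app:limit}). Second, the uniform distribution on $F_u$ can be sent to $o$ by a unit flow in $\G$ that avoids $u$, with an energy $Z_u$ such that $\bar Z\le z_D+o(1)$ (Appendix~\ref{app:core}).

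On the skeleton, $N_1/N_0\to D$ and $R_\G(u,o)\le1/D+Z_u$. Almost all pairs are non-adjacent, so Eq.~\eqref{eq:commute} gives, up to $o(1)$,
\begin{equation}
\label{eq:revG}
2\eta_D\le\tau^\G(1)\le2+2Dz_D .
\end{equation}

On the complex, we split a unit current from $u$ equally among its links $ua$, with $a\in F_u$, and then among the triangles $uab$, with $b\in F_u$. Each triangle forwards its current to the link $ab$, which splits it between $a$ and $b$. The first stage has energy $1/D$. The other three have energies $1$, $2$ and $1$ in units of $1/[D(D-1)]$.

The current is now uniform on $F_u$, and it reaches $o$ along the links with energy $2Z_u$. This last flow can overlap only with the fourth stage. Using $(x+y)^2\le2x^2+2y^2$ on the overlap,
\[
R_\X(u,o)\le\frac1D+\frac5{D(D-1)}+4Z_u .
\]
Each node adds $2^D$ simplices and $(D+2)2^{D-1}-1$ Hasse edges. So the limit of $\hat N/2N$ lies between $D/2$ and $D/2+1$, and up to $o(1)$
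\begin{equation}
\label{eq:revX}
\eta_D\le\tau^\X(1)\le U_D .
\end{equation}

Finally, the Hasse graph has minimum degree at least $D$, and two nodes are never adjacent in it. The test function $e_i/d_i-e_j/d_j$ gives $\Gamma_{ii}+\Gamma_{jj}-2\Gamma_{ij}\ge1/d_i+1/d_j$. By Eqs.~\eqref{eq:T} and \eqref{eq:wmax}, for every $\alpha$,
\[
T_{ij}+T_{ji}\ge ND\,(1/d_i+1/d_j).
\]
Hence $\eta_D-o(1)\le\min_\alpha\tau^\X\le1$. Together with Result 1 and Eqs.~\eqref{eq:revG} and \eqref{eq:revX}, this proves \eqref{eq:rev}.

The sequence $\eta_D$ increases to $1$, $U_D$ decreases to $1$, and $Dz_D\to0$. Since $\eta_{20}>0.903$ and $U_{20}<1.472$, the upper bound is below $0.91$ for all $D\ge20$.

\section{Conclusion}
We have proved that, at large size, teleportation helps more on growing complexes of dimension up to three than on their skeletons, whatever the growth probabilities and the fixed density of long-range connections. Under uniform teleportation, a mixed strategy saves a finite fraction of the search time when triangles keep being added, while on graphs it saves at most one step over blind sampling. The larger gain is, however, a low-dimensional effect. As $D$ grows, $\tau^\X(1)$ tends to $1$ and $\tau^\G(1)$ to $2$, so that it is the skeleton which profits from noise.

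The constant $1.27$ and the threshold $20$ are not claimed to be optimal, and the dimension at which the reversal first occurs remains open. Results 3 and 4 are proved for $\delta=1$ only. The regime in which $\delta$ vanishes with the size is not covered.

\appendix

\section{Diluted teleportation}
\label{app:delta}
Fix $\delta<1$ and a support with $n$ vertices. By Hoeffding's inequality, whp all rows of $\mathbf S$ have $\delta n[1+o(1)]$ non-zero entries, and any two rows share $\delta^2n[1+o(1)]$ of them. So $\max Q_{ij}=O(1/n)$, and $\mathbf P$ contracts total variation distances by a factor $1-\beta\delta/2$. For $\beta>0$, with $\pi^{\mathbf P}$ the stationary law, we use the standard formula \cite{aldousfill}
\begin{equation}
\label{eq:Z}
\pi^{\mathbf P}_jT_{ij}=\sum_{t\ge0}\big[(\mathbf P^t)_{jj}-(\mathbf P^t)_{ij}\big].
\end{equation}
For $\alpha=0$ and $i\ne j$, the term $t=0$ equals $1$ and the others sum to $O(1/n)$. Also $\pi^{\mathbf P}_j=[1+o(1)]/n$. Hence $T_{ij}=n[1+o(1)]$, as is known for dense random graphs \cite{lowe,ottolini}.

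For the lower bound in Result 1, let $t_j^{\mathbf S}=\sum_iT_{ij}/n$. We must show that $\sum_jt^{\mathbf S}_j\ge n^2[1-o(1)]$, uniformly in $\alpha$. The case $\beta=0$ is covered by \eqref{eq:floor}.

\emph{Frequent jumps, $\beta\ge n^{-3/4}$.} The terms with $t\ge n^{7/8}$ in Eq.~\eqref{eq:Z} sum to $o(1)$. Among the others, we drop $(\mathbf P^t)_{jj}$ for $t\ge1$ and average over $i$. This gives $\pi_j^{\mathbf P}t_j^{\mathbf S}\ge1-\epsilon_j$, with $\epsilon_j\in[0,1]$ and $\sum_j\epsilon_j\le n^{7/8}+o(n)$. By Cauchy--Schwarz,
\[
\sum_jt_j^{\mathbf S}\ge\sum_j\frac{(1-\epsilon_j)^2}{\pi_j^{\mathbf P}}\ge\Big(n-\sum_j\epsilon_j\Big)^2 .
\]

\emph{Rare jumps, $0<\beta<n^{-3/4}$.} The function $\phi_j$ takes values in $[0,1]$ and does not depend on $\mathbf S$. Its derivative in $\alpha$ is at most the largest passage time of the pure walk, hence at most $n^3$. Apply Hoeffding's inequality to each row of $\mathbf S$, each $j$, and a grid of values of $\alpha$ with spacing $n^{-4}$. Whp $\mathbf Q\phi_j\le\bar\phi_j+n^{-1/3}$ entrywise, for all $j$ and $\alpha$.

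Equation~\eqref{eq:sub} and the maximum principle now give $T_{ij}\ge[1-\phi_j(i)]/[\beta(\bar\phi_j+n^{-1/3})]$. In terms of the PageRank times $t_j$ of Sec.~\ref{sec:binary},
\begin{equation}
\label{eq:F}
t_j^{\mathbf S}\ge\frac{t_j}{1+n^{-1/3}(1+\beta t_j)} .
\end{equation}
The right hand side increases with $t_j$, and by Eq.~\eqref{eq:tj}
\[
t_j\ge\tilde t_j:=(x_j-1)/\beta+\min(y_j,n\log n).
\]
Cauchy--Schwarz gives $\bar w\ge1/(\bm1^\top\mathbf K\bm1)=1/(\beta\sum_id_i)$. With \eqref{eq:wmax}, it follows that $x_j$ is at most the mean degree. Thus $1+\beta\tilde t_j\le O(1)+n^{1/4}\log n$, and \eqref{eq:F} yields $t_j^{\mathbf S}\ge[1-o(1)]\max(\tilde t_j,0)$. Finally,
\[
\sum_j\tilde t_j=\sum_j\min(y_j,n\log n)\ge\frac{(n-1)^2}{1+1/\log n}.
\]
The last step is again Cauchy--Schwarz, with $\sum_j(1-x_j/n)^2/\min(y_j,n\log n)\le1+1/\log n$.

\section{Growth at large size}
\label{app:limit}
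We use the usual branching description of growing trees \cite{aldous}, applied to random $k$-trees in Ref.~\cite{cooper}. Condition on a sequence of types with the correct limiting frequencies. The choices of different nodes are then independent. Call the first $\varepsilon N_0$ nodes \emph{early} and the others \emph{late}. Joining each late node to its precursor, when the latter is late, partitions the late nodes into \emph{clusters}.

\emph{Concentration.} A late node picks a given precursor with probability $O(1/\varepsilon N_0)$. Its chain of late ancestors therefore has Poisson tails, and the descendants of each of them are dominated by a linear birth process run for a bounded time. So all moments of the cluster sizes are bounded uniformly in $N_0$. In particular, at most $\varepsilon N_0^2+O(N_0)$ pairs are related by ancestry, in expectation. As $\varepsilon$ is arbitrary, their number is $o(N_0^2)$.

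Call a quantity attached to late nodes \emph{local} if it is determined by the choices made in the cluster, and is bounded by a polynomial in the cluster size. Examples are $1/d_u$, $\psi_u$, $\omega_u$ and $\omega_u^2$. Resampling one choice affects only the clusters that contain that node before and after. By the Efron--Stein inequality \cite{blm}, the sum of a local quantity has variance $O(N_0)$. Its node average thus differs from its expectation by $o(1)$.

\emph{Limit law.} Measure time by the logarithm of the number of nodes. Each simplex is then selected at an asymptotically constant rate. The rate is $1$ for a $D$-simplex if $p_D>0$, and for $D=3$ it is $r=p_2/(p_2+3p_3)$ for a triangle. Selections are independent rare events, so the descendants of a late node converge in law to the corresponding continuous-time branching process. The age $\xi$ of a uniform node of any given type is exponential with mean $1$. For bounded quantities, early nodes contribute only $O(\varepsilon)$.

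A Yule process of rate $\gamma$ starts at $1$ and jumps from $m$ to $m+1$ at rate $\gamma m$. At time $\xi$ it is geometric with parameter $e^{-\gamma\xi}$. At an exponential time of mean $1$ its law is
\begin{equation}
\label{eq:yule}
\mathrm P_\gamma(m)=\frac1{1+\gamma m}\prod_{i<m}\frac{\gamma i}{1+\gamma i}.
\end{equation}
If $p_D=1$, the number $m$ of $D$-simplices containing $u$ is a Yule process of rate $D/(D+1)<1$, and $d_u=m+D-1$. Since $\mathrm P_1(m)=1/[m(m+1)]$, the limiting mean of $D/d_u$ is at least $\eta_D$.

\emph{Degrees of early nodes.} Let $D=3$ and fix an integer $\ell$. The precursor of the $t$-th node is among the first $\vartheta t$ nodes with probability $O(\vartheta)$. So the $\ell$-th ancestor of a uniform node $u$ is late, except with a probability that vanishes with $\varepsilon$. In that case an early parent of $u$ must be one of the at most three parents of that ancestor, and must have survived $\ell$ deletions. This has probability at most $3(3/4)^\ell$. Letting $\varepsilon\to0$ and then $\ell\to\infty$, the expected total degree of the early nodes is an arbitrarily small fraction of $N_0$. Together with the concentration of $\omega_u$ and $\omega_u^2$ over late nodes, this gives the claim used in Sec.~\ref{sec:optimal}.

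\section{Resistance of the core}
\label{app:core}
Let $p_D>0$, and let the core consist of the seed and the nodes of type $D$. Give the seed nodes $D+1$ distinct colors, and give each new core node the color of the node it deletes. These colors are independent and uniform. The precursor relation on the core is a uniform random recursive tree, independent of the colors.

\emph{A flow along the ancestors.} Let $v_0$ be a core node and $v_1,v_2,\dots$ its ancestors, which together form the \emph{spine}. Place a unit charge on one node of $\{v_0\}\cup F_{v_0}$. At step $i=0,1,\dots$, split the charge $q_i$ found on $v_i$ equally among its $D$ parents. At the end, send the charges on the seed directly to $o$.

Nodes off the spine reinforce the links used by this flow. Indeed, for any $f$ and any core node $u$, we have $\E_u\ge W_u/D$. So the energy on the core dominates that of the spine alone, if each link gains a conductance $1/D$ for every off-spine node having both its ends as parents.

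For a link $e$ created by $v_i$, let $m_e$ count the $D$-simplices containing $e$ that were created by $v_i$ or by its core descendants, excluding the branch through $v_{i-1}$. For the seed links, define $m_e$ in the same way. The link $e$ can be given the resistance
\[
h(m_e)=\frac{D}{m_e+D-1}.
\]
The energy of the flow with these resistances bounds the core resistance from the starting node to $o$. A selected simplex passes $e$ on with probability $\lambda=(D-1)/(D+1)$. The law of $m_e$ does not depend on the spine colors, while $q_i$ depends on nothing else, once the start is fixed.

\emph{Early ancestors are negligible.} When $t$ $D$-simplices are present and an off-spine one is added, $m_e$ grows by one with probability $\lambda m_e/t$. This multiplies the mean of $1/(m_e+1)$ by at most $1-\lambda/(3t)$. In a random recursive tree, the events that the $t$-th vertex is an ancestor of a given later one are independent, with probabilities $1/t$ \cite{devroye}.

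Let $M$ be the final number of $D$-simplices. Given that the $t$-th one is on the spine, the mean of $h(m_e)$ on its links is thus $O((t/M)^{\lambda/3})$. Summing with weights $1/t$, the early part of the spine, seed included, has expected energy $O(\varepsilon^{\lambda/3})$, uniformly in the start. The remaining energy is local. It therefore suffices to compute expectations in the limit process.

\emph{Expected energy.} In the limit, the ages $\xi_0<\xi_1<\cdots$ of the spine nodes have independent exponential increments of mean $1$. For a link of $v_i$, $m_e$ is a Yule process of rate $\lambda$ at time $\xi_i$. Let $h_i$ be the mean of $h(m_e)$. It decreases with $i$, and it decreases when $\xi_0$ increases. The expected energy is $\sum_i\mathbb E[q_i^2]\,h_i/D$.

Let $V_i$ be the expected sum of the squared charges before step $i$. Splitting a charge $q$ changes this sum by $2q/D-(1+1/D)q^2$. For $i\ge1$ the color of $v_i$ is uniform and independent of the previous steps, so
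\begin{equation}
\label{eq:V}
\mathbb E[q_i^2]=\frac{V_i}{D+1},\quad V_{i+1}=\Big(1-\frac1D\Big)V_i+\frac{2}{D(D+1)} .
\end{equation}
If the charge starts on $v_0$, then $q_0=1$ and $V_1=1/D$, so that $V_i\le2/(D+1)$ for $i\ge1$.

For a uniform core node $v_0$, the ages form a Poisson process of unit rate. A Yule process spends a mean time $1/(\lambda m)$ in state $m$, hence
\begin{equation}
\label{eq:hsum}
\sum_{i\ge0}h_i=\sum_{m\ge1}\frac{h(m)}{\lambda m}=\frac{D(D+1)H_{D-1}}{(D-1)^2}.
\end{equation}
The steps $i\ge1$ start from the uniform distribution on $F_{v_0}$, and make no use of $v_0$ or its descendants. By Eqs.~\eqref{eq:V} and \eqref{eq:hsum} their expected energy is at most $z_D$. This is the bound on $\bar Z$ used in Sec.~\ref{sec:reversal}.

\emph{The case $D=3$.} Now $V_i=\frac12-\frac16(\frac23)^{i-1}$, and the expected energy from a uniform core node is
\begin{equation}
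\label{eq:B}
B=\frac{h_0}3+\sum_{i\ge1}\Big[\frac1{24}-\frac1{72}\Big(\frac23\Big)^{i-1}\Big]h_i .
\end{equation}
Equation~\eqref{eq:hsum} gives $\sum_{i\ge0}h_i=9/2$, and Eq.~\eqref{eq:yule} with $\gamma=1/2$ gives
\[
h_0=\sum_{m\ge1}\frac{12}{m(m+1)(m+2)^2}=\pi^2-9 .
\]
Retaining only the states $m=1,2$,
\[
h_i\ge\mathbb E\Big[\tfrac74e^{-\xi_i/2}-\tfrac34e^{-\xi_i}\Big]=\tfrac74\big(\tfrac23\big)^{i+1}-\tfrac34\big(\tfrac12\big)^{i+1}.
\]
Hence $\sum_{i\ge1}(2/3)^{i-1}h_i\ge179/160$, and
\[
B\le\frac7{24}(\pi^2-9)+\frac3{16}-\frac{179}{11520}<0.4257 .
\]

For a node $u$ outside the core, let $v_0$ be its youngest core ancestor. Then $\mu_u$ is supported on $\{v_0\}\cup F_{v_0}$. Label the nodes of each core simplex by their color relative to that of its creator, modulo $4$. With this labeling, $v_0$ and $\mu_u$ depend only on the choices of non-core nodes, and are independent of the core choices.

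If the charge starts on a parent of $v_0$, then $q_0=0$ and $V_1=1$. Compared with Eq.~\eqref{eq:B}, the coefficient of $h_0$ loses $1/3$. That of $h_i$ gains $\frac1{18}(\frac23)^{i-1}$, for a total of $1/6$. Since $h_i\le h_0$, the expected energy does not increase. Moreover $v_0$ is older than $u$, which can only lower each $h_i$. So $B$ bounds the limiting mean of $Y_u$ for every type, and whp $\bar Y\le0.426$.

\section{Mean surplus}
\label{app:surplus}
Nodes of type $1$ have $\psi_u=0.73$, so we may assume $p_1<1$ and average over the other types. Let $\theta=p_3/(p_2+p_3)$, so that $r=(1-\theta)/(1+2\theta)$.

A node of type $2$ is born in one triangle, and first becomes a parent of a type $2$ node at rate $2r/3$. Thus $j_u=0$ with probability
\[
\frac1{1+2r/3}=\frac{3+6\theta}{5+4\theta}\ge\frac{3+2\theta}5,
\]
and the mean surplus is $\psi^{(2)}\ge0.144+0.096\,\theta$.

A node of type $3$ with $j_u=j$ lies in at most $1+j$ tetrahedra and $3+2j$ triangles. So $j$ grows at a rate at most
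\[
\tfrac34(1+j)+\tfrac{2r}3(3+2j)\le\gamma(1+j),\qquad\gamma=\tfrac34+2r .
\]
Hence $1+j_u$ is dominated by a Yule process of rate $\gamma$. Since $\psi_u$ decreases with $j_u$,
\[
\psi^{(3)}\ge c_1\Phi(\gamma)+\frac{c_2}{1+\gamma},\qquad\Phi(\gamma)=\sum_{m\ge1}\frac{\mathrm P_\gamma(m)}{m+2}.
\]
The first five values of $\mathrm P_{3/4}$ are $\frac47$, $\frac6{35}$, $\frac{36}{455}$, $\frac{81}{1820}$ and $\frac{243}{8645}$, which give $\Phi(3/4)>0.26$.

By rescaling time, $\gamma\Phi(\gamma)=\int_0^\infty e^{-\xi/\gamma}\varphi(\xi)\,d\xi$, where $\varphi(\xi)$ is the mean of $1/(m+2)$ for a Yule process of unit rate. Therefore $\gamma\Phi(\gamma)$ is increasing, and
\begin{align*}
\frac{\Phi(\gamma)}{\Phi(3/4)}&\ge\frac3{4\gamma}=1-\frac{8(1-\theta)}{11-2\theta}\ge1-\frac89(1-\theta),\\
\frac1{1+\gamma}&=\frac47-\frac{32(1-\theta)}{7(15+6\theta)}\ge\frac47-\frac{32}{105}(1-\theta).
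\end{align*}
Inserting $c_1$ and $c_2$, we find $\psi^{(3)}\ge0.12965-0.091(1-\theta)$. Altogether,
\begin{align*}
\theta\psi^{(3)}+(1-\theta)\psi^{(2)}&\ge0.12965\,\theta+0.144(1-\theta)\\
&\ge0.12965 .
\end{align*}
By the concentration established in Appendix~\ref{app:limit}, whp $\bar\psi\ge0.1296$. This completes the proof of \eqref{eq:two}.

\end{document}
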